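\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the classification of Gauduchon K\"ahler-like manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lafuente and Stanfield proved that a Hermitian metric is K\"ahler if its Gauduchon connection $D^r$ is K\"ahler-like and $r\notin\{\pm1,\frac13,\frac15\}$. They asked for non-K\"ahler examples at the last two values. We show that such examples exist, and we determine all of them locally, in every dimension. None of them is complete, and flat ones occur exactly for the minimal connection $D^{1/3}$. We also prove the conjecture of Zhao and Zheng on compact complex manifolds carrying two metrics with different K\"ahler-like canonical connections.
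\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{intro}

Let $(M^n,g)$ be a Hermitian manifold of complex dimension $n\geq2$. All manifolds in this paper are connected. We write $\nabla$, $\nabla^c$ and $\nabla^b$ for the Riemannian, Chern and Strominger--Bismut connections of $g$. The {\em Gauduchon connections} \cite{Gauduchon} are
\[
D^r=\frac{1+r}{2}\nabla^c+\frac{1-r}{2}\nabla^b,\qquad r\in\mathbb R .
\]
Among them, $D^{1/3}$ has the smallest torsion and is called the {\em minimal connection}.

A metric connection is {\em K\"ahler-like} if its curvature $R$ satisfies
\begin{gather*}
R(x,y,z,w)+R(y,z,x,w)+R(z,x,y,w)=0,\\
R(Jx,Jy,z,w)=R(x,y,z,w)=R(x,y,Jz,Jw)
\end{gather*}
for all real tangent vectors. The notion goes back to Gray \cite{Gray} and Yang--Zheng \cite{YZ}. It was formulated in this generality by Angella, Otal, Ugarte and Villacampa, who proposed the following.

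\begin{conjecture}[\cite{AOUV}]\label{cj1}
A compact Hermitian manifold is K\"ahler if $D^r$ is K\"ahler-like for some $r\neq\pm1$.
\end{conjecture}

Partial results were obtained by Yang--Zheng \cite{YZ1} in the flat case, by Fu--Zhou \cite{FZ}, and by Zhao--Zheng \cite{ZZ}. The main theorem of \cite{ZZ} is local: $g$ is K\"ahler as soon as two distinct Gauduchon connections are K\"ahler-like. Lafuente and Stanfield \cite[Theorem 3.1]{LS} then proved Conjecture \ref{cj1}. More precisely, they showed that a K\"ahler-like $D^r$ with $r\neq\pm1$ forces $g$ to be K\"ahler, provided that either $r\neq\frac13,\frac15$ or the norm of the Lee form attains a maximum. (Their parameter is $1-r$, so these values appear there as $\frac23$ and $\frac45$.) They asked whether non-K\"ahler metrics exist for which $D^{1/3}$ or $D^{1/5}$ is flat or K\"ahler-like. For rigidity under weaker curvature conditions, see \cite{Yang}.

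Our first aim is to solve the local problem completely. Both values turn out to be true exceptions, and the following two constructions account for all non-K\"ahler solutions.

\smallskip
\noindent{\bf Type I.} Let $k,N\geq1$. For $1\leq\alpha\leq N$, take a non-constant real affine function $\ell_\alpha(y)=\ell_{\alpha0}+\sum_{\mu=1}^k\ell_{\alpha\mu}y_\mu$ on $\mathbb R^k$. Take also a K\"ahler manifold $K_\alpha$ of positive dimension with K\"ahler form $\omega_\alpha=\I\,\partial\db f_\alpha$. On $\mathbb C^k\times K_1\times\cdots\times K_N$, with coordinates $w_\mu$ on the first factor, put
\begin{equation}\label{typeI}
y_\mu=w_\mu+\ol w_\mu-\sum_\alpha\ell_{\alpha\mu}f_\alpha,\qquad
\omega=\I\sum_\mu\partial y_\mu\wedge\db y_\mu+2\sum_\alpha\ell_\alpha(y)\,\omega_\alpha .
\end{equation}
A {\em manifold of type I} is the open set where all $\ell_\alpha(y)>0$, with the metric $\omega$.

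\smallskip
\noindent{\bf Type II.} Let $(\Sigma,\omega_\Sigma)$ be a Riemann surface with any Hermitian metric. A {\em surface of type II} is $\{w\in\mathbb C\mid \operatorname{Re}w>0\}\times\Sigma$ with the metric
\begin{equation}\label{typeII}
\omega=y^{-1/4}\,\I\,dw\wedge d\ol w+y^{5/4}\,\omega_\Sigma,\qquad y=w+\ol w .
\end{equation}

These metrics are nowhere K\"ahler, since $d\omega=3\sum_\alpha d\ell_\alpha\wedge\omega_\alpha$ in the first case and $d\omega=d(y^{5/4})\wedge\omega_\Sigma$ in the second. Formula \eqref{typeI} is a non-K\"ahler variant of Calabi's ansatz \cite{Calabi}. A warped product similar to \eqref{typeII} was used for the Riemannian connection in \cite[\S3]{YZ}.

\begin{theorem}\label{thm1}
Let $(M^n,g)$ be a Hermitian manifold with $g$ not K\"ahler, and let $r\neq\pm1$. Then $D^r$ is K\"ahler-like if and only if one of the following holds.
\begin{enumerate}
\item $r=\frac13$, and every point has a neighborhood holomorphically isometric to an open subset of the product of a manifold of type I and a K\"ahler manifold.
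\item $r=\frac15$, and every point has a neighborhood holomorphically isometric to an open subset of the product of one or more surfaces of type II and a K\"ahler manifold.
\end{enumerate}
In both cases the K\"ahler factor may be a point.
\end{theorem}

As a consequence, compactness in Conjecture \ref{cj1} can be weakened to completeness, but it cannot be dropped. The flat case is settled as well. Below, $T$ is the Chern torsion, normalized as in Section \ref{torsion}.

\begin{theorem}\label{thm2}
Let $(M^n,g)$ be a Hermitian manifold whose connection $D^r$ is K\"ahler-like, where $r\neq\pm1$.
\begin{enumerate}
\item If the closed ball of radius $\rho$ about a point $p$ is compact, then
\[
|T|(p)\leq\frac{3\sqrt{n-1}}{4\rho}.
\]
The constant is optimal for every $n$. In particular, if $g$ is complete, then it is K\"ahler.
\item Suppose that $g$ is not K\"ahler. Then $D^r$ is flat if and only if $r=\frac13$ and, in the local description of Theorem \ref{thm1}, the K\"ahler factor and all the $K_\alpha$ are flat.
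\end{enumerate}
\end{theorem}

For instance, on the Siegel domain $\{(w,z)\in\mathbb C\times\mathbb C^{n-1}\mid y:=w+\ol w-|z|^2>0\}$, which is biholomorphic to the unit ball, the non-K\"ahler metric
\begin{equation}\label{siegel}
\omega=\I\,\partial y\wedge\db y+2y\,\I\,\partial\db|z|^2
\end{equation}
has flat minimal connection.

The proof of Theorem \ref{thm1} starts from the formulas for $D^rT$ in \cite{ZZ} (see \cite{YZ1,VYZ} for the flat case). We feed them into the Ricci identity, an idea taken from \cite{LS}. The argument of \cite{LS} works with four scalar contractions, whereas we keep the whole algebra defined by $T$ on the tangent space. The torsion has been studied as an algebra before, for example in \cite{YZ,LR}. Here it turns out to be a semidirect product of two abelian Lie algebras. A single cubic matrix identity then singles out the values $\frac13,\frac15$ and diagonalizes the action. We do not use the theorem of \cite{LS}, so we also obtain a new proof of it for $r\neq\frac13,\frac15$ and of Conjecture \ref{cj1}.

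Our second aim concerns two different metrics on one manifold. Following \cite{ZZ}, consider the plane of connections
\[
D^r_s=(1-s)D^r+s\nabla,\qquad (r,s)\in\Omega=\{s\neq1\}\cup\{(0,1)\},
\]
and put $\nabla'=D^0_{-1}$, $\nabla^+=D^{-1}_2$, $\nabla^-=D^{1/3}_{-2}$. We recall two facts from \cite[Theorems 3, 4 and \S3]{ZZ}. First, within each of the classes
\begin{equation}\label{classes}
\{\nabla^c\},\qquad\{\nabla,\nabla'\},\qquad\{\nabla^b,\nabla^+,\nabla^-\},
\end{equation}
one connection is K\"ahler-like if and only if the others are. Second, if $s\neq0$ and $D^r_s$ is K\"ahler-like but is not listed in \eqref{classes}, then $g$ is K\"ahler. Together with Theorem \ref{thm1}, this shows that exactly eight points of $\Omega$ admit non-K\"ahler local solutions: the six in \eqref{classes}, $(\frac13,0)$ and $(\frac15,0)$.

\begin{conjecture}[{\cite[Conjecture 3]{ZZ}}]\label{cj2}
Let $g,g'$ be Hermitian metrics on a compact complex manifold $M^n$. Let $(r,s)$ and $(r',s')$ be distinct points of $\Omega$ whose connections do not lie in the same class of \eqref{classes}. If $D^r_s$ is K\"ahler-like for $g$ and $D^{r'}_{s'}$ is K\"ahler-like for $g'$, then $M^n$ admits a K\"ahler metric.
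\end{conjecture}

After \cite{ZZ,ZZ1,LS}, the case that remains is that of the Chern and Riemannian connections. For $g=g'$ it was proved in \cite[Theorem 1.2]{YZ}. We prove it in general.

\begin{theorem}\label{thm3}
Suppose that a compact complex manifold $M^n$ carries a Hermitian metric $g'$ with K\"ahler-like Riemannian connection. Then every Hermitian metric $g$ on $M^n$ with K\"ahler-like Chern connection is K\"ahler.
\end{theorem}

\begin{theorem}\label{thm4}
Conjecture \ref{cj2} holds. In fact, at least one of the two metrics $g,g'$ is itself K\"ahler.
\end{theorem}

Numbered results are cited according to the arXiv versions of the references.

\section{The torsion of Gauduchon K\"ahler-like manifolds}\label{torsion}

Let $e_1,\dots,e_n$ be a local unitary frame of $E=T^{1,0}M$ with dual coframe $\varphi$. Thus $\omega=\I\sum\varphi_i\wedge\ol\varphi_i$ and $g=\sum(\varphi_i\otimes\ol\varphi_i+\ol\varphi_i\otimes\varphi_i)$. As in \cite{ZZ}, the torsion forms of $\nabla^c$ are written $\tau_j=\sum_{i,k}T^j_{ik}\varphi_i\wedge\varphi_k$ with $T^j_{ik}=-T^j_{ki}$, and $|T|^2=\sum_{i,j,k}|T^j_{ik}|^2$.

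Put $D=D^r$, $De_i=\sum_j\theta_{ij}e_j$ and $\Theta=d\theta-\theta\wedge\theta$. Then $D$ is K\"ahler-like if and only if ${}^t\!\varphi\wedge\Theta=0$. The matrix of $\nabla^c$ is $\theta-(1-r)\gamma$, where $\gamma_{ij}=\sum_k(T^j_{ik}\varphi_k-\ol{T^i_{jk}}\,\ol\varphi_k)$; see \cite[\S2]{ZZ}. Hence
\begin{equation}\label{SE}
d\varphi_j=-\sum_i\theta_{ij}\wedge\varphi_i+r\sum_{i,k}T^j_{ik}\,\varphi_i\wedge\varphi_k+(1-r)\sum_{i,k}\ol{T^i_{jk}}\,\varphi_i\wedge\ol\varphi_k .
\end{equation}
Conversely, suppose that a skew-Hermitian matrix $\theta$ and functions $T^j_{ik}=-T^j_{ki}$ satisfy \eqref{SE}. Then $\theta-(1-r)\gamma$ defines a Hermitian connection with torsion of type $(2,0)$, which must be $\nabla^c$. So $T$ is the Chern torsion and $\theta$ is the matrix of $D^r$.

We write $\langle X,Y\rangle=g(X,\ol Y)$ for the {\em Hermitian} product on $E$, and $*$ for adjoints. We regard $T$ as the map $\Lambda^2E\to E$ with $T(e_i,e_k)=\sum_jT^j_{ik}e_j$. By \eqref{SE},
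\begin{equation}\label{tor}
D_XY-D_YX-[X,Y]=2r\,T(X,Y)
\end{equation}
for sections $X,Y$ of $E$. Define
\[
A_XY=T(X,Y),\qquad Q_W(X,Y)=T(A_W^*X,Y)+T(X,A_W^*Y).
\]
The next lemma collects Lemmas 2, 3, 5 and Proposition 1 of \cite{ZZ} in this notation; see also \cite[Lemma 2.2]{LS}. For $r=0$, Proposition 1 of \cite{ZZ} says that $g$ is balanced, and Lemma 5 there then gives $T=0$.

\begin{lemma}[\cite{ZZ}]\label{lem1}
Let $D=D^r$ be K\"ahler-like. If $r\in\{0,\frac12\}$, then $g$ is K\"ahler. If $r\notin\{0,\frac12,1\}$, then $T$ satisfies the Jacobi identity, and for all $X,Y,Z,W\in E$,
\begin{align}
D_WT&=-(1+r)\,A_W\circ T,\label{DT}\\
\langle(D_{\ol W}T)(X,Y),Z\rangle&=a\langle T(X,Y),T(Z,W)\rangle+b\langle Q_W(X,Y),Z\rangle+c\langle Q_Z(X,Y),W\rangle,\label{DbT}
\end{align}
where
\[
a=\frac{r(r-1)}{2r-1},\qquad b=\frac{(r-1)(5r^2-1)}{4r(2r-1)},\qquad c=\frac{(1-r)^3}{4r(2r-1)} .
\]
\end{lemma}

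{\em For the rest of this section, $D^r$ is K\"ahler-like, $r\neq\pm1$, and $g$ is not K\"ahler.} In particular $r\neq0,\frac12$, and $c\neq0$. At each point let
\[
\fn=T(\Lambda^2E),\qquad\fa=\fn^\perp,
\]
and write $W=W^\fa+W^\fn$ for $W\in E$. Every $A_W$ takes values in $\fn$, so every $A_W^*$ vanishes on $\fa$. Therefore
\begin{equation}\label{Qa}
Q_W(Y,Z)=A_YA_W^*Z\qquad(Y\in\fa,\ Z,W\in E).
\end{equation}

\begin{lemma}\label{lem2}
We have $T(\fn,\fn)=0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{DT} gives $D^2_{Z,W}T=(1+r)^2(A_ZA_W+A_WA_Z)\circ T$, which is symmetric in $Z,W\in E$. The curvature of $D$ has type $(1,1)$. So the Ricci identity and \eqref{tor} give
\[
0=R(Z,W)T=2r\,D_{T(Z,W)}T=-2r(1+r)\,A_{T(Z,W)}\circ T.\qedhere
\]
\end{proof}

Let $M_1$ be the open set on which $\dim\fn$ takes its maximum, which is positive. On $M_1$, both $\fn$ and $\fa$ are smooth subbundles. By \eqref{DT}, $D_W$ preserves $\fn$ for every $W\in E$, and hence $D_{\ol W}$ preserves $\fa$. For $X\in\fa$ let $B_X\in\operatorname{End}(\fn)$ be the restriction of $A_X$.

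\begin{lemma}\label{lem3}
The following hold on $M_1$.
\begin{enumerate}
\item $T(\fa,\fa)=0$.
\item The $B_X$ commute, and $B_X$ is invertible for a dense set of $X\in\fa$.
\item For $X\in\fa$ there is $L_X\in\operatorname{End}(\fn)$ with $L_XB_Y=B_YB_X^*$ for all $Y\in\fa$. For any section $X$ of $\fa$ and any $W\in E$,
\begin{equation}\label{II}
(D_WX)^\fn=-F_XW^\fn,\qquad\text{where }F_X=aB_X+cL_X^*.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a section of $\fa$. Differentiate $\langle T(Y,Z),X\rangle=0$ along $\ol W$. Since $Q_W$ takes values in $\fn$, \eqref{DbT} gives
\begin{equation}\label{star}
a\langle T(Y,Z),T(X,W)\rangle+c\langle Q_X(Y,Z),W\rangle+\langle T(Y,Z),D_WX\rangle=0 .
\end{equation}
As $c\neq0$, the map $Q_X:\Lambda^2E\to\fn$ vanishes on the kernel of $T$. So $Q_X=L_X\circ T$ for a unique $L_X\in\operatorname{End}(\fn)$. By \eqref{Qa},
\[
L_XA_Y=A_YA_X^*\qquad(X,Y\in\fa).
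\]
Taking $Y=X$ gives $\ker A_X\subset\ker A_XA_X^*=\ker A_X^*$. The two kernels have the same dimension, so $\ker A_X=\ker A_X^*\supset\fa$. This proves (1). Thus $A_X=0\oplus B_X$ on $\fa\oplus\fn$, and (3) follows from the last display and \eqref{star}.

The $B_X$ commute by (1) and the Jacobi identity. By (1) and Lemma \ref{lem2}, their images span $\fn$. Decompose $\fn$ into generalized weight spaces for this commuting family. Zero is not a weight, because the images of commuting nilpotent operators on a non-zero space span a proper subspace. So $B_X$ is invertible for $X$ outside finitely many hyperplanes.
\end{proof}

Let $\hat D$ be the connection on $E=\fa\oplus\fn$ obtained by projecting $D$ onto each summand. For $W\in E$ write $B_W=B_{W^\fa}$. We view $B$ as a section of $\fa^*\otimes\operatorname{End}(\fn)$.

\begin{lemma}\label{lem4}
On $M_1$, for $X\in\fa$ and $W\in E$,
\begin{equation}\label{DB}
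(\hat D_WB)_X=-(1+r)B_WB_X,\qquad(\hat D_{\ol W}B)_X=-aB_W^*B_X+bB_XB_W^* .
\end{equation}
\end{lemma}

\begin{proof}
Since $T(\fa,\fa)=T(\fn,\fn)=0$, the vector $(\hat DB)_XU$ is the $\fn$-component of $(DT)(X,U)$ for $U\in\fn$. The first formula is then \eqref{DT}.

For $V\in\fn$, the operator $A_V$ vanishes on $\fn$, so $A_V^*$ takes values in $\fa$. By \eqref{Qa} it follows that $Q_V(X,U)=0$ and $Q_W(X,U)=B_XB_W^*U$. Also $T(V,W)=-B_WV$. Now \eqref{DbT} with $Y=U$ and $Z=V$ gives the second formula.
\end{proof}

The following is the key step.

\begin{proposition}\label{prop1}
We have $r\in\{\frac13,\frac15\}$, and every $B_X$ is a normal operator on $M_1$.
\end{proposition}

\begin{proof}
Fix $p\in M_1$, a vector $X\in\fa_p$ with $B_X$ invertible, and $U\in\fn_p$. Extend them to sections of $\fa$ and $\fn$ with $\hat DX=\hat DU=0$ at $p$. In this proof write $B=B_X$, $G=L_X^*$ and $F=F_X=aB+cG$, and let a prime denote $\hat D_X$ at $p$. By Lemma \ref{lem3},
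\begin{equation}\label{BG}
B^*G=BB^*,\qquad\text{and hence}\qquad B^*G^2=B^2B^* .
\end{equation}
By \eqref{DB},
\[
B'=-(1+r)B^2,\qquad (B^*)'=(\hat D_{\ol X}B)^*=-aB^*B+bBB^*=B^*(-aB+bG).
\]
Differentiate the first identity in \eqref{BG} and cancel the invertible factor $B^*$ on the left. This gives
\[
(-aB+bG)G+G'=-(1+r)G^2+G(-aB+bG).
\]
Thus $G'=a(BG-GB)-(1+r)G^2$, and
\begin{equation}\label{F1}
F'=-a(1+r)B^2+ac(BG-GB)-c(1+r)G^2 .
\end{equation}

We compute $F'$ in a second way from the $\fn$-component of $R(X,U)X=0$ at $p$. By \eqref{II}, $D_X$ preserves $\fa$ and $D_UX=\hat D_UX-FU$, so $(D_XD_UX)^\fn=-F'U$. Next, $D_XX$ is a section of $\fa$ vanishing at $p$, so $(D_UD_XX)^\fn=0$. Finally $D_XU=0$ at $p$, because $D_X$ preserves $\fn$. So \eqref{tor} gives $[X,U]=(F-2rB)U$, and $(D_{[X,U]}X)^\fn=-F(F-2rB)U$. As $U$ is arbitrary,
\begin{equation}\label{F2}
F'=F^2-2rFB .
\end{equation}

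Comparing \eqref{F1} with \eqref{F2}, we get $c_1B^2+c_2GB+c_3G^2=0$, where
\[
c_1=a(a+1-r),\qquad c_2=2c(a-r),\qquad c_3=c(c+1+r).
\]
Multiply by $B^*$ on the left and use \eqref{BG}. The result is
\begin{equation}\label{cubic}
c_1\,B^*B^2+c_2\,BB^*B+c_3\,B^2B^*=0 .
\end{equation}
Multiplying \eqref{cubic} by $B^{-1}$ and taking the trace gives $(c_1+c_2+c_3)\tr(BB^*)=0$. Hence
\[
0=c_1+c_2+c_3=(a+c)(a+c+1-r)=\frac{(1-r)(1+r)(1-3r)}{4r(2r-1)}\cdot\frac{(1-r)^2(1-5r)}{4r(2r-1)},
\]
and so $r=\frac13$ or $r=\frac15$.

Now multiply \eqref{cubic} by $B^*$ and take the trace. Since $c_1+c_3=-c_2$,
\[
0=c_2\big\{\tr(BB^*BB^*)-\tr(B^2(B^*)^2)\big\}=\tfrac12c_2\,|BB^*-B^*B|^2 .
\]
Here $c_2=-2cr^2/(2r-1)\neq0$, so $B$ is normal. By density, every $B_X$ is normal.
\end{proof}

Put $q=a+c$ and $\kappa=a-b$. The values of the constants are as follows.
\[
\begin{array}{c|ccccc}
r&a&b&c&q&\kappa\\ \hline
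1/3&2/3&-2/3&-2/3&0&4/3\\
1/5&4/15&-4/3&-16/15&-4/5&8/5
\end{array}
\]

Commuting normal operators are simultaneously unitarily diagonalizable. So at each point of $M_1$ there is an orthogonal decomposition
\begin{equation}\label{weights}
\fn=\fn_1\oplus\cdots\oplus\fn_N,\qquad B_X=\lambda_\alpha(X)\operatorname{id}\ \text{ on }\fn_\alpha,
\end{equation}
with distinct non-zero {\em weights} $\lambda_\alpha\in\fa^*$. We extend the weights by zero on $\fn$ and regard them as $(1,0)$-forms. Lemma \ref{lem3} now gives $L_X=B_X^*$, and so $F_X=qB_X$. Note also that
\begin{equation}\label{normT}
|T|^2=2\sum_\alpha(\dim\fn_\alpha)\,|\lambda_\alpha|^2 .
\end{equation}

\begin{lemma}\label{lem5}
We have $M_1=M$, and $N$ is constant. Locally the $\lambda_\alpha$ and $\fn_\alpha$ are smooth. The connection $\hat D$ preserves each $\fn_\alpha$, and
\begin{align}
\hat D\lambda_\alpha&=-\big((1+r)\lambda_\alpha+\kappa\ol\lambda_\alpha\big)\otimes\lambda_\alpha,\label{Dl}\\
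d\,|\lambda_\alpha|^{-1}&=\frac{1+r+\kappa}{2}\cdot\frac{\lambda_\alpha+\ol\lambda_\alpha}{|\lambda_\alpha|}.\label{dnorm}
\end{align}
\end{lemma}

\begin{proof}
Let $M_2\subset M_1$ be the set where $N$ is largest. Near a point of $M_2$, choose a section $X$ of $\fa$ such that the $\lambda_\alpha(X)$ are distinct at that point. At nearby points $B_X$ has at least $N$ eigenvalues, so its eigenspaces are exactly the weight spaces. Hence $M_2$ is open, and the $\lambda_\alpha$ and the orthogonal projections $P_\alpha$ onto $\fn_\alpha$ are locally smooth on $M_2$.

Insert $B=\sum\lambda_\alpha\otimes P_\alpha$ into \eqref{DB}. The off-diagonal blocks give $(\lambda_\alpha-\lambda_\beta)\otimes P_\beta(\hat DP_\alpha)P_\alpha=0$ for $\alpha\neq\beta$, so $\hat D$ preserves $\fn_\alpha$. The diagonal blocks give \eqref{Dl}, and \eqref{dnorm} follows from it.

It remains to prove that $M_2=M$. If not, there is a smooth path on $[0,1]$ that lies in $M_2$ for $t<1$ and ends outside $M_2$. Continue the weights along this path. By \eqref{normT} they are bounded. So by \eqref{Dl}, each form $\xi=\lambda_\alpha$ or $\xi=\lambda_\alpha-\lambda_\beta$ satisfies $|\hat D\xi|\leq C|\xi|$ along the path, for some constant $C$. By Gronwall's inequality, all $|\lambda_\alpha|$ and all $|\lambda_\alpha-\lambda_\beta|$ with $\alpha\neq\beta$ are bounded away from zero.

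Choose times tending to $1$ along which the weights, and unitary frames adapted to $\fa\oplus\fn_1\oplus\cdots\oplus\fn_N$, converge. In the limit, $T$ has the same normal form, with $N$ distinct non-zero weights of the same multiplicities. So the endpoint lies in $M_2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem6}
If $r=\frac13$, then the Hermitian product of any two weights is real. If $r=\frac15$, then the weights are mutually orthogonal, and $\dim\fn_\alpha=1$ for every $\alpha$.
\end{lemma}

\begin{proof}
Define $\Lambda_\alpha\in\fa$ by $\lambda_\alpha=\langle\,\cdot\,,\Lambda_\alpha\rangle$. Let $U$ be a section of $\fn_\alpha$, let $W\in\fn$, and let $X$ be a section of $\fa$. Then $\langle U,B_XW\rangle=\langle U,W\rangle\langle\Lambda_\alpha,X\rangle$. By \eqref{II} we have $\langle D_{\ol W}U,X\rangle=q\langle U,B_XW\rangle$, and by definition $\langle A_W^*U,X\rangle=-\langle U,B_XW\rangle$. Therefore
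\[
(D_{\ol W}U)^\fa=q\langle U,W\rangle\Lambda_\alpha,\qquad A_W^*U=-\langle U,W\rangle\Lambda_\alpha .
\]

Now let $U,V$ be orthonormal sections of $\fn_\alpha,\fn_\beta$, where $\alpha=\beta$ is allowed. Put $\zeta=\langle\Lambda_\alpha,\Lambda_\beta\rangle$. Then $Q_U(U,V)=-\zeta V$ and $Q_V(U,V)=\ol\zeta U$. Differentiate $T(U,V)=0$ along $\ol U$ and take the product with $V$. By \eqref{DbT},
\[
-b\zeta+c\ol\zeta+q\zeta=0 .
\]
For $r=\frac13$ this says that $\zeta=\ol\zeta$. For $r=\frac15$ it says that $\zeta=2\ol\zeta$, so $\zeta=0$. In the latter case $\alpha=\beta$ is impossible, since $\lambda_\alpha\neq0$.
\end{proof}

\section{The exceptional connections $D^{1/3}$ and $D^{1/5}$}\label{models}

We now integrate the structure found in Section \ref{torsion}. Take a local unitary frame consisting of sections $e_\mu$ of $\fa$ and sections $e_i$, $i\in I_\alpha$, of $\fn_\alpha$. Write $\lambda_\alpha=\sum_\mu\lambda_{\alpha\mu}\varphi_\mu$. For $i\in I_\alpha$ we have
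\begin{equation}\label{data}
T^i_{\mu i}=-T^i_{i\mu}=\lambda_{\alpha\mu},\qquad
\theta_{\mu i}=-\ol{\theta_{i\mu}}=-q\lambda_{\alpha\mu}\varphi_i,\qquad
\theta_{ij}=0\quad(j\in I_\beta,\ \beta\neq\alpha),
\end{equation}
and all other components of $T$ vanish. With these data, \eqref{SE} is equivalent to
\begin{align}
d\varphi_\mu&=-\sum_\nu\theta_{\nu\mu}\wedge\varphi_\nu+(q+1-r)\sum_\alpha\ol{\lambda_{\alpha\mu}}\sum_{i\in I_\alpha}\varphi_i\wedge\ol\varphi_i,\label{S1}\\
d\varphi_i&=-\sum_{j\in I_\alpha}\theta_{ji}\wedge\varphi_j+\big((2r-q)\lambda_\alpha+(1-r)\ol\lambda_\alpha\big)\wedge\varphi_i\qquad(i\in I_\alpha).\label{S2}
\end{align}
Conversely, suppose that a unitary coframe of some Hermitian manifold satisfies \eqref{S1} and \eqref{S2} with skew-Hermitian blocks $(\theta_{\nu\mu})$ and $(\theta_{ji})$. By the remark after \eqref{SE}, these blocks together with \eqref{data} form the matrix of $D^r$.

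We will use the following standard fact.

\begin{lemma}\label{lem7}
Let $\psi_1,\dots,\psi_d$ be pointwise independent $(1,0)$-forms on a complex manifold. Suppose that $d\psi_i=-\sum_j\phi_{ji}\wedge\psi_j$ with $\phi$ skew-Hermitian. Then locally $\I\sum\psi_i\wedge\ol\psi_i$ is the pull-back of the K\"ahler form of a $d$-dimensional K\"ahler manifold under a holomorphic submersion.
\end{lemma}

\begin{proof}
The real distribution $\psi=0$ is integrable. For a vector field $v$ tangent to it, $\mathcal L_v\psi_i=-\sum_j\phi_{ji}(v)\psi_j$. So the span of the $\psi_i$ and the tensor $\sum\psi_i\otimes\ol\psi_i$ descend to the local leaf space. They define an almost Hermitian structure there, for which the projection has complex linear differential. The equation for $d\psi$, restricted to a transversal, provides a torsion-free unitary connection. So this structure is K\"ahler.
\end{proof}

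\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Assume first that $D^r$ is K\"ahler-like. By Proposition \ref{prop1}, $r=\frac13$ or $r=\frac15$. By Lemma \ref{lem5}, the frames above exist near every point of $M$. We work in a small ball.

\smallskip
{\em The case $r=\frac13$.} Here $q=0$, so $\hat D=D$, and \eqref{Dl} reads $D\lambda_\alpha=-\frac43(\lambda_\alpha+\ol\lambda_\alpha)\otimes\lambda_\alpha$. Thus the unit forms $\lambda_\alpha/|\lambda_\alpha|$ are parallel. Their Hermitian products are real by Lemma \ref{lem6}. The Gram--Schmidt process over $\mathbb R$ therefore gives parallel orthonormal forms $\varphi_1,\dots,\varphi_k$ and real constants $\ell_{\alpha\mu}$ with
\[
\lambda_\alpha=|\lambda_\alpha|\sum_{\mu\leq k}\ell_{\alpha\mu}\varphi_\mu .
\]
Complete these forms to a unitary coframe of $\fa$. Then $\theta_{\nu\mu}=0$ if $\mu\leq k$ or $\nu\leq k$. By \eqref{S1} and Lemma \ref{lem7}, the forms $\varphi_\mu$ with $\mu>k$ define a holomorphic submersion onto a K\"ahler manifold $(K_0,\omega_0)$.

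For $\mu\leq k$, \eqref{S1} becomes
\begin{equation}\label{dphimu}
d\varphi_\mu=\frac23\sum_\alpha|\lambda_\alpha|\,\ell_{\alpha\mu}\sum_{i\in I_\alpha}\varphi_i\wedge\ol\varphi_i .
\end{equation}
The right side is purely imaginary, so $\varphi_\mu+\ol\varphi_\mu=dy_\mu$ for a real function $y_\mu$. That is, $\varphi_\mu=\partial y_\mu$. Put $\ell_\alpha=\frac34|\lambda_\alpha|^{-1}$. By \eqref{dnorm}, $d\ell_\alpha=\sum_\mu\ell_{\alpha\mu}dy_\mu$. So $\ell_\alpha$ is a non-constant affine function of $y$, and $\lambda_\alpha=\frac34\partial\log\ell_\alpha$.

The last term of \eqref{S2} is now $\frac12d\log\ell_\alpha\wedge\varphi_i$. Hence the forms $\psi_i=(2\ell_\alpha)^{-1/2}\varphi_i$, $i\in I_\alpha$, satisfy the hypothesis of Lemma \ref{lem7}. They define a holomorphic submersion onto a K\"ahler manifold $(K_\alpha,\omega_\alpha)$, and we may assume that $\omega_\alpha=\I\,\partial\db f_\alpha$. Equation \eqref{dphimu} then reads
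\[
-\partial\db y_\mu=\sum_\alpha\ell_{\alpha\mu}\,\partial\db f_\alpha .
\]
So $y_\mu+\sum_\alpha\ell_{\alpha\mu}f_\alpha=w_\mu+\ol w_\mu$ for a holomorphic function $w_\mu$. Since $dw_\mu\equiv\varphi_\mu$ modulo the $\psi_i$, the functions $w_\mu$ and the submersions give a local biholomorphism to $\mathbb C^k\times K_1\times\cdots\times K_N\times K_0$. Under it, $\omega$ is the sum of \eqref{typeI} and $\omega_0$.

\smallskip
{\em The case $r=\frac15$.} By Lemma \ref{lem6}, we may take $\varphi_\alpha=\lambda_\alpha/|\lambda_\alpha|$, $1\leq\alpha\leq N$, as part of the coframe of $\fa$, and each $I_\alpha$ consists of one index $\alpha'$. By \eqref{Dl} and \eqref{dnorm},
\[
d\log|\lambda_\alpha|=-\tfrac75(\lambda_\alpha+\ol\lambda_\alpha),\qquad
\hat D\varphi_\alpha=\tfrac15(\lambda_\alpha-\ol\lambda_\alpha)\otimes\varphi_\alpha .
\]
So $\theta_{\alpha\alpha}=-\frac15(\lambda_\alpha-\ol\lambda_\alpha)$, and $\theta_{\nu\alpha}=0$ for the other indices $\nu$ of $\fa$. As before, the forms $\varphi_\mu$ with $\mu>N$ define a holomorphic submersion onto a K\"ahler manifold $K_0$.

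Define $y_\alpha>0$ by $|\lambda_\alpha|=\frac58y_\alpha^{-7/8}$. Then $\lambda_\alpha=\frac58\partial\log y_\alpha$ and $\varphi_\alpha=y_\alpha^{-1/8}\partial y_\alpha$. Since $q+1-r=0$ and $\lambda_\alpha\wedge\varphi_\alpha=0$, \eqref{S1} gives
\[
d\varphi_\alpha=-\tfrac15(\lambda_\alpha+\ol\lambda_\alpha)\wedge\varphi_\alpha=-\tfrac18\,d\log y_\alpha\wedge\varphi_\alpha .
\]
Thus $\partial y_\alpha$ is closed, and $y_\alpha=w_\alpha+\ol w_\alpha$ with $w_\alpha$ holomorphic. In \eqref{S2} we have
\[
(2r-q)\lambda_\alpha+(1-r)\ol\lambda_\alpha=\tfrac58\,d\log y_\alpha+\tfrac15(\lambda_\alpha-\ol\lambda_\alpha).
\]
So $\psi_\alpha=y_\alpha^{-5/8}\varphi_{\alpha'}$ satisfies $d\psi_\alpha=-\phi_\alpha\wedge\psi_\alpha$ with $\phi_\alpha$ purely imaginary. By Lemma \ref{lem7} it defines a holomorphic submersion onto a Riemann surface $\Sigma_\alpha$ with a metric. The $w_\alpha$ and the submersions identify $(M,g)$ locally with the product of $K_0$ and $N$ surfaces of type II.

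\smallskip
{\em The converse.} The connection $D^r$ of a product is the product of those of the factors. So it suffices to treat the two models.

For type I, let $\psi_i$, $i\in I_\alpha$, be a unitary coframe of $K_\alpha$ with Levi-Civita matrix $\theta^\alpha$. Put $\varphi_\mu=\partial y_\mu$ and $\varphi_i=(2\ell_\alpha)^{1/2}\psi_i$. Then
\[
d\varphi_\mu=\sum_\alpha\frac{\ell_{\alpha\mu}}{2\ell_\alpha}\sum_{i\in I_\alpha}\varphi_i\wedge\ol\varphi_i,\qquad
d\varphi_i=-\sum_{j\in I_\alpha}\theta^\alpha_{ji}\wedge\varphi_j+\tfrac12\,d\log\ell_\alpha\wedge\varphi_i .
\]
These are \eqref{S1} and \eqref{S2} with $r=\frac13$, $q=0$, $\theta_{\nu\mu}=0$ and $\lambda_\alpha=\frac34\partial\log\ell_\alpha$. Hence the matrix of $D^{1/3}$ is $0\oplus\theta^1\oplus\cdots\oplus\theta^N$. Its curvature is
\begin{equation}\label{curvI}
\Theta=0\oplus\Theta^1\oplus\cdots\oplus\Theta^N,
\end{equation}
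where $\Theta^\alpha$ is the curvature matrix of $K_\alpha$. The first Bianchi identity on each $K_\alpha$ gives ${}^t\!\varphi\wedge\Theta=0$.

For type II, let $\psi$ be a unitary coframe of $\Sigma$, with $d\psi=-\phi\wedge\psi$ and $\phi$ purely imaginary. Put $\varphi_1=y^{-1/8}dw$, $\varphi_2=y^{5/8}\psi$ and $\xi=dw/y$. Then \eqref{S1} and \eqref{S2} hold with $r=\frac15$, $q=-\frac45$ and $\lambda=\frac58\xi$, and the matrix of $D^{1/5}$ is
\[
\theta=\begin{pmatrix}-\frac18(\xi-\ol\xi)&\frac12y^{-1/4}\psi\\[3pt]-\frac12y^{-1/4}\,\ol\psi&\phi+\frac18(\xi-\ol\xi)\end{pmatrix}.
\]
Using $d\xi=\xi\wedge\ol\xi$ and $d\log y=\xi+\ol\xi$, we find
\begin{equation}\label{curvII}
\Theta=\frac{y^{-7/4}}{4}\begin{pmatrix}\varphi_2\wedge\ol\varphi_2-\varphi_1\wedge\ol\varphi_1&\varphi_2\wedge\ol\varphi_1\\[2pt]\varphi_1\wedge\ol\varphi_2&\varphi_1\wedge\ol\varphi_1-\varphi_2\wedge\ol\varphi_2\end{pmatrix}+\begin{pmatrix}0&0\\0&d\phi\end{pmatrix}.
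\end{equation}
As $d\phi$ is a multiple of $\varphi_2\wedge\ol\varphi_2$, we get $\varphi_1\wedge\Theta_{1j}+\varphi_2\wedge\Theta_{2j}=0$ for $j=1,2$. So $D^{1/5}$ is K\"ahler-like.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Part (2) follows from Theorem \ref{thm1}, \eqref{curvI} and \eqref{curvII}, since the last matrix never vanishes.

For (1) we may assume that $g$ is not K\"ahler. By Lemma \ref{lem5}, the weights are globally defined on a finite covering of $M$, in which the preimage of the closed ball is still compact. By \eqref{dnorm}, the positive function $u=|\lambda_\alpha|^{-1}$ has gradient of constant length
\[
\frac{1+r+\kappa}{\sqrt2}\geq\frac{4\sqrt2}{3},
\]
because $1+r+\kappa$ equals $\frac83$ or $\frac{14}5$. The unit speed integral curve of $-\operatorname{grad}u$ starting over $p$ exists up to time $\rho$, and $u$ stays positive along it. Hence $|\lambda_\alpha|(p)<3/(4\sqrt2\,\rho)$ for every $\alpha$. Since $\fa\neq0$, we have $\dim\fn\leq n-1$, and \eqref{normT} gives the estimate. If $g$ is complete, we let $\rho\to\infty$.

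For the metric \eqref{siegel} we have $|T|=\frac{3}{4y}\sqrt{2(n-1)}$ and $|dy|=\sqrt2$. On a closed ball of radius $\rho<y(p)/\sqrt2$ about $p$, the function $y$ lies between two positive constants. So $|dz|$ and $|dw-\sum\ol z_jdz_j|$ are bounded there, and hence so are $z$ and $w$. Such a ball is therefore compact. As $\rho\to y(p)/\sqrt2$, the product $\rho\,|T|(p)$ tends to $\frac34\sqrt{n-1}$. Thus the constant is optimal.
\end{proof}

\section{Manifolds with two K\"ahler-like metrics}\label{two}

We recall some formulas from \cite[\S\S2--3]{YZ}. For any Hermitian metric, $\partial\omega=\I\sum_l\tau_l\wedge\ol\varphi_l$. If the Chern connection is K\"ahler-like, then
\begin{equation}\label{ddbar}
\I\,\partial\db\omega=\sum_l\tau_l\wedge\ol\tau_l .
\end{equation}
For a second metric $g'$, with unitary coframe $\varphi'$ and Chern torsion $T'$, put
\[
\psi_{ik}=\sum_l\ol{T'^{\,l}_{ik}}\,\varphi'_l,\qquad\sigma=\I\sum_{i,k}\psi_{ik}\wedge\ol{\psi_{ik}} .
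\]
The $\psi_{ik}$ are the entries of the off-diagonal block of the Riemannian connection matrix, and $\sigma$ is the global non-negative $(1,1)$-form called $\sigma_2$ in \cite{YZ}. By \cite[Lemmas 3 and 5]{YZ}, $d\sigma=0$ if the Riemannian connection of $g'$ is K\"ahler-like. Conjugating the formula for $\partial\omega'$ gives
\begin{equation}\label{dbo}
\db\omega'=-\I\sum_{i,k}\psi_{ik}\wedge\ol{\varphi'_i}\wedge\ol{\varphi'_k} .
\end{equation}

Yang and Zheng observed that \eqref{ddbar} forces $\tau=0$ if $M$ is compact and has a positive $\partial\db$-closed $(n-2,n-2)$-form. No such form is given here. Instead we test \eqref{ddbar} against the forms $\sigma^j\wedge\omega'^{\,n-2-j}$ in decreasing order of $j$. Each step removes the error term of the next one.

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
At each point let $P$ be the space of $(1,0)$-covectors spanned by the $\psi_{ik}$. Its dimension may vary with the point. Pointwise we can write $\sigma=\I\sum_m\chi_m\wedge\ol\chi_m$, where the $\chi_m$ form a basis of $P$. For $0\leq j\leq n-1$, consider the following statement about the torsion forms of $g$:
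\begin{equation}\tag{$H_j$}
\tau_l\wedge\chi=0\quad\text{at every point, for all $l$ and all }\chi\in\Lambda^jP .
\end{equation}
Statement $(H_{n-1})$ holds because there are no non-zero $(n+1,0)$-forms. Statement $(H_0)$ says that $g$ is K\"ahler. So it suffices to deduce $(H_j)$ from $(H_{j+1})$ for $0\leq j\leq n-2$.

Put $\Phi=\sigma^j\wedge\omega'^{\,n-2-j}$. Since $\sigma$ is closed, $\db\Phi=0$ if $j=n-2$, and otherwise
\[
\db\Phi=(n-2-j)\,\sigma^j\wedge\omega'^{\,n-3-j}\wedge\db\omega' .
\]
By \eqref{dbo}, at each point $\db\Phi$ lies in the ideal generated by $\Lambda^{j+1}P$. On the other hand, $\partial\omega$ lies in the ideal generated by the $\tau_l$. So $(H_{j+1})$ gives $\partial\omega\wedge\db\Phi=0$. Apply Stokes' theorem to the $(n,n-1)$-form $\partial\omega\wedge\Phi$ and use \eqref{ddbar}. We obtain
\[
\int_M\sum_l\tau_l\wedge\ol\tau_l\wedge\Phi=0 .
\]
Write $\chi_K=\chi_{m_1}\wedge\cdots\wedge\chi_{m_j}$ for an increasing multi-index $K$ of length $j$. At each point the integrand equals
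\[
j!\sum_{l,K}(\I)^{(j+2)^2}(\tau_l\wedge\chi_K)\wedge\ol{(\tau_l\wedge\chi_K)}\wedge\omega'^{\,n-2-j}.
\]
Each $\tau_l\wedge\chi_K$ has type $(j+2,0)$, so this is a positive constant times $\sum_{l,K}|\tau_l\wedge\chi_K|_{g'}^2\,\omega'^{\,n}$. The integrand is thus a smooth non-negative top form with integral zero. It vanishes identically, which is $(H_j)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Suppose that neither metric is K\"ahler. By Theorem \ref{thm2} (or \cite{LS}) when the parameter $s$ is zero, and by \cite[Theorem 4]{ZZ} otherwise, both connections appear in \eqref{classes}. By hypothesis they lie in different classes. Using the equivalences recalled in Section \ref{intro}, we may assume that they are two distinct members of $\{\nabla^c,\nabla,\nabla^b\}$.

The pair $\{\nabla^c,\nabla\}$ is excluded by Theorem \ref{thm3}. The other two pairs are handled as in \cite[\S1]{ZZ}. On a compact manifold, a metric with K\"ahler-like $\nabla^c$ or $\nabla$ is balanced \cite[Theorem 1.3]{YZ}. But a compact manifold carrying a non-K\"ahler metric with K\"ahler-like $\nabla^b$ has no balanced metric, by \cite[Theorem 3]{ZZ1} (Theorem 6 in an earlier version of that paper). This contradiction completes the proof.
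\end{proof}

\begin{remark}
Theorem \ref{thm3} makes no claim about $g'$. We do not know whether a metric with K\"ahler-like Riemannian connection must be K\"ahler when the underlying compact complex manifold admits a K\"ahler metric.
\end{remark}

\end{document}
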